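# Large Deviations for the Supermarket Model with General Service Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $n$ parallel queues fed by a Poisson stream of rate $n\lambda_n$, in which each job is sent to a shortest of $d_n$ sampled queues. Job sizes have an arbitrary law on $(0,\infty)$, with no density or moment assumption. Servers may use FIFO, processor sharing, or any other discipline with continuous departure times. Whenever $\lambda_n\to\lambda\in(0,\infty)$ and $d_n\to d\in\{1,2,\dots,\infty\}$, we prove a large deviation principle (LDP) for the empirical measure of the complete histories of the servers. The rate function is an explicit sum of three relative entropies, and it depends on $\{d_n\}$ only through $d$. We deduce LDPs for sojourn times and, under FIFO, for the occupancy process. For FIFO, $d=\infty$ and a size law with bounded density near the origin, we show that the rate function has a single zero. This gives a fluid limit for join-the-shortest-queue at every load. We also compute an explicit decay rate for large surges in the number of jobs.

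**AMS 2020 subject classifications:** 60F10, 60K25, 60G55, 90B15.

**Keywords:** general service times, join-the-shortest-queue, large deviations, load balancing, power of choice, processor sharing, relative entropy.

## 1. Introduction

This paper concerns rare events in large load balancing systems whose service times are not exponential. There are $n$ servers, each with its own queue. Jobs reach a dispatcher as a Poisson stream of rate $n\lambda_n$, and their sizes are i.i.d. with law $G$. For each job the dispatcher inspects $d_n$ distinct queues chosen at random and selects a shortest one. This is the supermarket model, or JSQ($d_n$). It contains the power-of-$d$ scheme ($d_n=d$) and join-the-shortest-queue (JSQ, $d_n=n$).

For exponential $G$, fluid limits go back to Vvedenskaya, Dobrushin and Karpelevich [18] and Mitzenmacher [16] for fixed $d$. They were obtained in [17, 2] for $d_n\to\infty$; see also the survey [4]. Budhiraja, Friedlander and Wu [7] proved an LDP for JSQ. Budhiraja and Wu [8] extended it to all $d_n\to\infty$, in the $\ell_1$ topology, and posed the case of fixed $d$ as an open problem. These two papers are the closest to ours. Both rely on the Markov property of the occupancy vector and on an infinite-dimensional Skorokhod map.

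Service times in applications are seldom exponential, and for general $G$ much less is known. For fixed $d$, Bramson, Lu and Prabhakar [5] studied equilibrium behavior, and Aghajani and Ramanan [1] proved a hydrodynamic limit. Foss and Stolyar [12] treated join-the-idle-queue at loads below $1/2$. A sample path LDP is known for the infinite-server queue [3], where jobs do not interact. We know of no many-server LDP for JSQ($d_n$) with $d_n\ge2$ and general $G$. For JSQ with general $G$, we are not aware even of a fluid limit that remains valid once queues build up.

Our main result, Theorem 2.1, is an LDP for every $G$, every limit $d\le\infty$ of $d_n$, and a broad class of service disciplines. It is stated for the empirical measure of the server histories. The rate function charges for atypical job sizes, for atypical arrival rates, and for an atypical choice among queues of equal length. The last cost is absent from [7, 8], because with exponential sizes such queues are interchangeable.

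For finite $d$ the rate function has the relative entropy form familiar from weakly interacting systems [14, 11]. The main difficulty lies in the case $d=\infty$. A queue that drops below the prevailing minimum length is then refilled at once. In the limit some arrivals coincide with departures, so the limiting history is singular with respect to any queue with Poisson input. The minimum length may also change infinitely often.

In [7, 8] the lower bound rests on a uniqueness theorem for controlled fluid equations. We replace that step by two arguments.

- A single server sees only finitely many events. Conditioning on a set of histories of probability close to one therefore lets us take the minimum length piecewise constant. An entropy inequality controls the cost of the conditioning.
- We give each server a script, and let the dispatcher work through the scripted arrivals in order. Its backlog stays of size $o(n)$, so almost all jobs are delivered almost on time. The next recipient is kept hidden until it is needed, which gives the correct entropy.

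The surrounding scheme is the weak convergence method [10], in the form described by Mariani [15].

Theorem 2.2 derives the fluid limit for $d_n\to\infty$. Theorem 2.3 extends the explicit decay rate of [8] to non-exponential sizes, for surges above a stated threshold. All results concern a finite horizon. Disciplines with discontinuous departure times, such as LIFO and SRPT, are not covered.

### 1.1. Notation

Fix $T<\infty$. Let $\ell_1^\downarrow$ be the set of summable nonincreasing sequences in $[0,1]$, with the norm $\|\cdot\|_1$. Let $\ell(y)=y\log y-y+1$ and $\ell(y|z)=z\ell(y/z)$, with $\ell(0|0)=0$ and $\ell(y|0)=\infty$ for $y>0$. Young's inequality reads $yz\le\ell(y)+e^z-1$.

For finite measures on a Polish space, let $H(\nu|\nu')=\int\ell(d\nu/d\nu')\,d\nu'$ if $\nu\ll\nu'$, and $H(\nu|\nu')=\infty$ otherwise. Recall that
$$H(\nu|\nu')=\sup_{g\in\mathbb C_b}\Big\{\int g\,d\nu-\int(e^g-1)\,d\nu'\Big\}.\tag{1.1}$$
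For probability measures we also use the entropy inequality $\int g\,d\nu\le H(\nu|\nu')+\log\int e^g\,d\nu'$. A random quantity is $o(n)$ if its ratio to $n$ tends to zero in probability.

### 1.2. Organization

Section 2 gives the model and the results. Section 3 studies controlled laws of bounded entropy. Sections 4, 5 and 6 prove the upper bound, the lower bound and the compactness of sub-level sets. Sections 7 and 8 contain the applications.

## 2. Model

### 2.1. Model Description

The *mark* of a server is $\xi=(k_0,s_1,s_2,\dots)\in\mathbb N_0\times(0,\infty)^{\mathbb N}$. Here $k_0$ is its initial number of jobs, $s_1,\dots,s_{k_0}$ are their remaining sizes, and $s_{k_0+i}$ is the size of the $i$-th job sent to it. The dispatcher does not see sizes, so attaching them to servers does not change the model.

A *history* is $w=(\xi;a_1,\dots,a_N)$, where $0\le a_1\le\dots\le a_N\le T$ are the arrival times. Histories form a Polish space $\mathbb W$, the disjoint union over $N$ of the product spaces. Put $|w|=k_0+N$. Let $w_{[i]}$ retain only the first $i$ arrivals, and let $w^t$ retain only the arrivals strictly before $t$.

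A service discipline assigns departure times $D_1(w),\dots,D_{|w|}(w)\in(0,\infty)$ to the jobs.

**Assumption 2.1.**

(a) Each $D_i$ is continuous in $w$ and exceeds the arrival time of job $i$.

(b) Appending an arrival at a time $t\ge a_N$ changes neither the set of jobs that leave in $[0,t]$ nor their departure times.

(c) The jobs that leave by time $T$ have total size at most $T$.

FIFO satisfies this assumption, and so does processor sharing. For the latter, the departure times are the unique solution of the equations $s_i=\int dt/q_t$, where the integral runs over the stay of job $i$. These equations pass to limits, which gives (a). Here
$$q_t(w)=k_0+\#\{i:a_i\le t\}-\#\{i:D_i(w)\le t\}$$
is the queue length. Arrival and departure times are called *event times*.

In the $n$-th system, jobs arrive at rate $n\lambda_n$. Each joins a shortest of $d_n\le n$ queues sampled uniformly without replacement, with ties broken uniformly. Let $W_1,\dots,W_n$ be the resulting histories, and set
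$$L^n=\frac1n\sum_{j=1}^n\delta_{W_j},\qquad X^n_k(t)=L^n(q_t\ge k),\qquad X^n=(X^n_k)_{k\ge1}.$$

**Assumption 2.2.**

(a) $\lambda_n\to\lambda\in(0,\infty)$ and $d_n\to d\in\mathbb N\cup\{\infty\}$.

(b) The initial lengths $k^n_1,\dots,k^n_n$ are deterministic, and $X^n(0)\to x$ in $\ell_1^\downarrow$.

(c) The marks are independent, and a server of initial length $k$ has mark law $\mu_k$. Under $\mu_k$ the sizes $s_{k+1},s_{k+2},\dots$ are i.i.d. with law $G$ and independent of $(s_1,\dots,s_k)$.

(d) For each $m$, the $\mu_k$-probability that the $k-m$ smallest of $s_1,\dots,s_k$ sum to more than $T$ tends to $1$ as $k\to\infty$.

Assumptions 2.1 and 2.2 hold throughout, and $G$ is any probability law on $(0,\infty)$. Part (d) says that long initial queues are not made of tiny jobs. It is automatic in the following standard setting, which is used only where stated.

**Assumption 2.3.** The discipline is FIFO and all sizes are independent. A job in service at time $0$ has a remaining size with a nonatomic law $G_0$. All other sizes have law $G$.

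Write $\pi_k=x_k-x_{k+1}$, with $x_0=1$, and $\mu=\sum_k\pi_k\mu_k$. Let $\mathcal P_1$ be the Polish space of laws $Q$ on $\mathbb W$ with $E_Q|w|<\infty$. Convergence in $\mathcal P_1$ means weak convergence together with convergence of the mean of $|w|$.

### 2.2. Rate Function

For $Q\in\mathcal P_1$, let $Q_\xi$ be the law of the mark, and put
$$x_k(t)=Q(q_t\ge k),\qquad p_k(t)=Q(q_t=k),\qquad m(t)=\min\{k:p_k(t)>0\}.$$
A *fixed time* of $Q$ is a time that is an event time with positive $Q$-probability. There are at most countably many.

On $\mathbb Y=\{(t,w)\in[0,T]\times\mathbb W:\ w\text{ has no arrival after }t\}$ let $\kappa(t,w)=q_t(w)$. This is the number of jobs that a further arrival at time $t$ would find. The function $\kappa$ is lower semicontinuous. It is continuous at $(t,w)$ unless $t$ is a departure time of $w$.

Define finite measures $C=C^Q$ and $M=M^Q$ on $\mathbb Y$ by
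$$\int f\,dC=E_Q\sum_{i=1}^Nf(a_i,w_{[i-1]}),\qquad\int f\,dM=E_Q\int_0^Tf(t,w^t)\,dt.$$
Thus $C$ records what arriving jobs see, and $M$ records what is seen at a typical time. A point $(t,w)$, and an arrival that it represents, is *free* if $p_{\kappa(t,w)}(t)>0$, and *forced* otherwise. Let $C^f$ be the restriction of $C$ to the free points.

**Definition 2.1.** A law $Q\in\mathcal P_1$ is *admissible* if:

(i) $k_0$ has law $\pi$;

(ii) the time marginal of $C$ has a density $\varphi$;

(iii) $C^f$ has a density $\alpha$ with respect to $M$;

(iv) $C=C^f$ when $d<\infty$, and $\kappa(t,w)\le m(t)$ for $C$-a.e. $(t,w)$ when $d=\infty$.

For admissible $Q$, let $b_k(t)=E_Q[\alpha(t,w^t);\,q_t=k]$ be the rate of free arrivals to queues of length $k$. Let $\bar\alpha=b_\kappa/p_\kappa$. Define
$$I_d(Q)=H(Q_\xi|\mu)+\Lambda_d(Q)+\int\ell(\alpha|\bar\alpha)\,dM,\tag{2.1}$$
where
$$\Lambda_d(Q)=\sum_{k\ge0}\int_0^T\ell\big(b_k\,\big|\,\lambda(x_k^d-x_{k+1}^d)\big)\,dt\quad(d<\infty),\qquad\Lambda_\infty(Q)=\int_0^T\ell(\varphi|\lambda)\,dt.$$
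Set $I_d(Q)=\infty$ if $Q$ is not admissible. For $d<\infty$ the last two terms of (2.1) add up to
$$\int\ell(\alpha|\lambda r)\,dM,\qquad r=\frac{x_\kappa^d-x_{\kappa+1}^d}{x_\kappa-x_{\kappa+1}}\le d.\tag{2.2}$$

**Remark 2.1.** The measure $M$ does not charge the points $(t,w)$ at which $t$ is an event time of $w$. So under an admissible $Q$, a free arrival a.s. coincides with neither a departure nor an earlier arrival. Condition (iii) then says that the free arrivals have intensity $\alpha(t,w^t)$. Intensities refer, unless stated otherwise, to the filtration in which marks are known at time $0$ and arrivals are revealed as they occur.

### 2.3. Main Result

**Theorem 2.1.** *The sequence $L^n$ satisfies an LDP in $\mathcal P_1$ with speed $n$ and rate function $I_d$. That is:*

1. *$\limsup_n n^{-1}\log P(L^n\in F)\le-\inf_FI_d$ for every closed $F$;*
2. *$\liminf_n n^{-1}\log P(L^n\in O)\ge-\inf_OI_d$ for every open $O$;*
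3. *$\{I_d\le c\}$ is compact for every $c<\infty$.*

The three statements are proved in Sections 4, 5 and 6. Write $x^Q=(x_k(\cdot))_{k\ge1}$.

**Corollary 2.1.** *(a) Place mass $1/n$ at the point (arrival time, size, departure time $\wedge\,T$) of each job. These random measures satisfy an LDP in the weak topology, with the rate function obtained from $I_d$ by contraction.*

*(b) Under Assumption 2.3, $X^n$ satisfies an LDP in $\mathbb D([0,T]:\ell_1^\downarrow)$ with rate function $\zeta\mapsto\inf\{I_d(Q):x^Q=\zeta\}$.*

For exponential sizes and $d=\infty$, part (b) is the LDP for $X^n$ proved in [8].

**Theorem 2.2.** *Let $d=\infty$ and let Assumption 2.3 hold. Suppose that $G$ has a bounded density on some interval $(0,h_0)$. Then $I_\infty$ has exactly one zero $Q^*$. Consequently, for each $\delta>0$, the probability that $\sup_{t\le T}\|X^n(t)-x^{Q^*}(t)\|_1>\delta$ decays exponentially in $n$.*

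**Theorem 2.3.** *Let $d=\infty$ and $x_1=1$, and let Assumption 2.3 hold. Suppose that $G_0$ and $G$ have hazard rates bounded by $\bar h$. Let $\mathcal N$ be the renewal counting process with delay law $G_0$ and interval law $G$. Then, for $\varepsilon\ge T\max(2\bar h,\lambda)$,*
$$\lim_{n\to\infty}\frac1n\log P\Big(\sup_{t\le T}\|X^n(t)\|_1>\|X^n(0)\|_1+\varepsilon\Big)=-\sup_{\theta\ge0}\Big\{\theta\varepsilon-\lambda T(e^\theta-1)-\log Ee^{-\theta\mathcal N(T)}\Big\}.$$

For JSQ started with one job per server and $\varepsilon=j-2$, the event above is that some queue reaches length $j$. For unit exponential sizes and $\lambda=1$, the formula agrees with that of [8], which holds for all $\varepsilon>0$.

## 3. Entropy Bounds and Weak Convergence of Controlled Processes

### 3.1. Entropy Bounds

Let $P^n$ be the law of $(W_1,\dots,W_n)$, and let $A_j$ be the arrival process of server $j$. The *level* $\kappa_j(t)=\kappa(t,W_j^t)$ is predictable, and it equals the queue length except at arrival times. In predictable expressions, $X^n$ is computed from the levels.

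Under $P^n$ the process $A_j$ has intensity $\lambda_nr_j^n$, where
$$r^n_j=\frac{\beta_n(X^n_k)-\beta_n(X^n_{k+1})}{X^n_k-X^n_{k+1}}\quad\text{with }k=\kappa_j(t),\qquad\beta_n(y)=\binom{ny}{d_n}\Big/\binom n{d_n}\le y^{d_n}.$$
Note that $\sum_jr^n_j=n$.

A *controlled law* is another law $\tilde P^n$ on $\mathbb W^n$. By the chain rule, $H(\tilde P^n|P^n)$ is the relative entropy of the marks plus the conditional relative entropy given the marks. Denote the latter by $nh_n$. With $\mu^n=n^{-1}\sum_j\mu_{k^n_j}$, superadditivity and convexity give
$$H(\tilde EL^n_\xi\,|\,\mu^n)+h_n\le n^{-1}H(\tilde P^n|P^n).\tag{3.1}$$

**Lemma 3.1.** *(a) If $H(\tilde P^n|P^n)<\infty$, then for bounded predictable $f_j$,*
$$nh_n\ge\tilde E\sum_j\Big[\int_0^Tf_j\,dA_j-\lambda_n\int_0^Tr^n_j(e^{f_j}-1)\,dt\Big].$$

*(b) Suppose that $\tilde P^n$ is realized on a filtered space on which the marks are known at time $0$. Suppose also that the $A_j$ are simple, have no common jumps, and have intensities $\tilde\alpha_j$. Then*
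$$nh_n\le E\sum_j\int_0^T\ell(\tilde\alpha_j|\lambda_nr^n_j)\,dt.$$

*Proof.* In (a), the exponential of the sum has $P^n$-mean one given the marks, so the entropy inequality applies. For the natural filtration, (b) follows from the likelihood formula for point processes ([13], [6, Chapter VI]). For a larger filtration, the natural intensities are conditional expectations of the $\tilde\alpha_j$, and Jensen's inequality gives the claim. ∎

### 3.2. Tightness

Let $Z_k(\xi)$ be the supremum of those $i\ge1$ for which one can delete at most $k$ of the numbers $s_{k_0+1},\dots,s_{k_0+i-1}$ so that the rest sum to at most $T$. By Assumption 2.1(c),
$$\text{if the $i$-th arrival finds at most $k$ jobs, then }i\le Z_k(\xi).\tag{3.2}$$
If $Z_k\ge i$, then at most $k+T/s$ of these $i-1$ sizes exceed $s$. For large $i$ this has probability at most $2^iG((0,s])^{i-1-k-T/s}$. Since $s>0$ is arbitrary, $Z_k$ has all exponential moments.

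**Lemma 3.2.** *If $H(\tilde P^n|P^n)\le cn$ along a sequence, then $|w|$ is uniformly integrable under the measures $\tilde EL^n$, and $L^n$ is tight in $\mathcal P_1$ under $\tilde P^n$.*

*Proof.* The laws $\tilde EL^n_\xi$ are tight by (3.1). The variable $k_0$ is uniformly integrable by Assumption 2.2(b).

Let $A$ be the total number of arrivals. Let $A'$ count those among the first $Rn$ arrivals that find more than $k$ jobs. By (3.2),
$$\sum_j(N_j-K)^+\le(A-Rn)^++A'+\sum_j(Z_k(\xi_j)-K)^+.$$
Under $P^n$, the variable $A$ is Poisson with mean $n\lambda_nT$. The arrivals counted by $A'$ have intensity at most $n\lambda_n(\|X^n(0)\|_1+R)/k$.

Given $\theta>0$, choose $R$, then $k$, then $K$, so that each of the three terms $Y$ on the right satisfies $Ee^{\theta Y}\le e^n$ for all $n$. The entropy inequality gives
$$n^{-1}\tilde E\sum_j(N_j-K)^+\le3(c+1)/\theta.$$
So $N$ is uniformly integrable, and the mean measures are relatively compact in $\mathcal P_1$. Markov's inequality now gives tightness of $L^n$. ∎

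### 3.3. Characterization of Limit Points

**Lemma 3.3.** *Suppose that, along a subsequence, $L^n\to Q$ in $\tilde P^n$-probability and $n^{-1}H(\tilde P^n|P^n)\to c<\infty$. Then $I_d(Q)\le c$.*

*Proof.* We may assume that $h_n\to h$. By (3.1) and lower semicontinuity, $H(Q_\xi|\mu)+h\le c$. Condition (i) of Definition 2.1 is clear.

Let $C^n_k$ be the restriction of $C^{L^n}$ to $\{\kappa=k\}$. By Lemma 3.2, $\sum_k\tilde EC^n_k\to C$ weakly. Along a further subsequence, $\tilde EC^n_k\to\hat C_k$ for every $k$. Since $\kappa\le|w|$, we have $\sum_k\hat C_k=C$. Since $\kappa$ is lower semicontinuous,
$$\hat C_k\text{ is carried by }\{\kappa\le k\}.\tag{3.3}$$

Take $f_j=\theta(t)$ in Lemma 3.1(a), with $\theta$ continuous. In the limit, (1.1) shows that the time marginal of $C$ has a density $\varphi$. Hence the time marginal of $\hat C_k$ has a density $\hat b_k$.

*Test functions.* Let $\chi:[0,1]\to[0,1]$ be continuous and vanish near $0$. Let $g_k\in\mathbb C_b(\mathbb Y)$, with $g_k=0$ for large $k$. For $\nu\in\mathcal P_1$ put $p=\nu\{v:\kappa(t,v^t)=k\}$ and
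$$F_k(\nu;t,w)=\chi(p)g_k(t,w)-\log E_\nu\big[e^{\chi(p)g_k(t,v^t)}\,\big|\,\kappa(t,v^t)=k\big],$$
with $F_k=0$ if $p=0$. This function is bounded. It is jointly continuous at $(Q;t,w)$ whenever $t$ is not a fixed time of $Q$.

Let $\theta_k$ be continuous functions of time. We take them to vanish for large $k$ if $d<\infty$, and all equal to one function $\theta$ if $d=\infty$. Apply Lemma 3.1(a) with
$$f_j(t)=\theta_k(t)+F_k(L^n;t,W_j^t),\qquad k=\kappa_j(t).$$
This process is predictable. Over the servers at level $k$, the rate $r^n_j$ is constant and $e^{F_k}$ averages to one. Therefore
$$\frac1n\sum_jr^n_j(e^{f_j}-1)=\sum_k\big(\beta_n(X^n_k)-\beta_n(X^n_{k+1})\big)(e^{\theta_k}-1).$$
For a.e. $t$ this converges in probability to
$$\Phi=\sum_k(x_k^d-x^d_{k+1})(e^{\theta_k}-1)\quad(d<\infty),\qquad\Phi=e^\theta-1\quad(d=\infty).$$

By uniform integrability, $\tilde E[\delta_{L^n}\otimes C^n_k]\to\delta_Q\otimes\hat C_k$ weakly. The limit does not charge the fixed times, so we may let $n\to\infty$. We then let $\chi\uparrow1_{(0,1]}$ and use $\log y\le y-1$. This gives
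$$h\ge\int_0^T\Big(\sum_k\theta_k\hat b_k-\lambda\Phi\Big)dt+\sum_k\Big[\int_{\{p_k(t)>0\}}g_k\,d\hat C_k-\int(e^{g_k}-1)\,dM_k\Big],\tag{3.4}$$
where $M_k=(\hat b_k/p_k)1_{\{\kappa=k,\,p_k>0\}}M$.

The supremum over $g_k$ of the $k$-th bracket is $H(1_{\{p_k>0\}}\hat C_k\,|\,M_k)$. In particular, $1_{\{p_k>0\}}\hat C_k$ is absolutely continuous with respect to $M$ and is carried by $\{\kappa=k\}$.

*The case $d<\infty$.* The supremum over the $\theta_k$ of the first term in (3.4) is $\sum_k\int\ell(\hat b_k|\lambda(x_k^d-x_{k+1}^d))\,dt$. Hence $\hat b_k=0$ a.e. on $\{p_k=0\}$, and so $C=C^f$.

*The case $d=\infty$.* Apply Lemma 3.1(a) with $f_j=z\chi(1-X^n_k)1_{\{\kappa_j=k\}}$, where $z>0$. The compensator is $o(n)$, because $\beta_n(y)\le y^{d_n}$. Thus $h\ge z\int\chi(1-x_k)\hat b_k\,dt$ for all $z$ and $\chi$. It follows that $\hat C_k$ is carried by $\{m(t)\ge k\}$. Together with (3.3), this proves (iv). It also shows that the part of $\hat C_k$ on $\{p_k=0\}$ lies in $\{\kappa<m(t)\}$, and so is forced.

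In both cases $C^f=\sum_k1_{\{p_k>0\}}\hat C_k$. Hence $Q$ is admissible and $b_k=\hat b_k1_{\{p_k>0\}}$. Taking all suprema in (3.4) yields $h\ge\Lambda_d(Q)+\int\ell(\alpha|\bar\alpha)\,dM$. ∎

## 4. Upper Bound

Let $F$ be closed, and suppose that $-n^{-1}\log P(L^n\in F)\to c<\infty$ along a subsequence. The law $\hat P^n=P^n(\cdot\,|\,L^n\in F)$ has relative entropy $cn+o(n)$. By Lemma 3.2, the laws of $L^n$ under $\hat P^n$ converge along a further subsequence. Let $Q\in F$ lie in the support of the limit.

Every ball about $Q$ has $\hat P^n$-probability bounded away from zero for large $n$. So there are balls $U_n$ shrinking to $Q$ with $\hat P^n(L^n\in U_n)=e^{-o(n)}$. The laws $P^n(\cdot\,|\,L^n\in F\cap U_n)$ satisfy the hypotheses of Lemma 3.3. Hence $\inf_FI_d\le I_d(Q)\le c$. ∎

## 5. Lower Bound

**Proposition 5.1.** *If $I_d(Q)<\infty$, there are controlled laws under which $L^n\to Q$ in probability and $\limsup_nn^{-1}H(\tilde P^n|P^n)\le I_d(Q)$.*

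The lower bound follows from this proposition. Indeed, for $Q\in O$, apply the inequality
$$\tilde P^n(A)\log\frac1{P^n(A)}\le H(\tilde P^n|P^n)+\log2$$
to $A=\{L^n\in O\}$. We prove the proposition for $d<\infty$ in Section 5.1, and for $d=\infty$ in Sections 5.2–5.4.

### 5.1. A Fixed Number of Choices

By (2.2), $\int\ell(\alpha)\,dM<\infty$. Let $\pi^n$ be the empirical law of the initial lengths. Choose $K_n\to\infty$ so slowly that $\pi^n_k/\pi_k\to1$ uniformly over those $k\le K_n$ with $\pi_k>0$.

Give the servers independent *scripts* $V_j\in\mathbb W$. If $k^n_j$ is such a $k$, let $V_j$ have law $Q(\cdot\,|\,k_0=k)$, and put $\alpha_j(t)=\alpha(t,V_j^t)$. The other $o(n)$ servers get a mark of law $\mu_{k^n_j}$, no arrivals, and $\alpha_j=0$. The empirical measure of the scripts converges to $Q$ in probability.

Let $y_j=X^n_{\kappa_j}$, computed in the controlled system. Server $j$ follows its script until the first scripted arrival at which $ny_j<2d$. That arrival and all its later ones are deleted.

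At any time fewer than $2d$ servers have $ny_j<2d$. So for every $z$, the expected number of servers that leave their scripts is at most
$$2dzT+(1+o(1))\,n\int\alpha1_{\{\alpha>z\}}\,dM.$$
This number is therefore $o(n)$, and $L^n\to Q$.

The actual intensity $\tilde\alpha_j$ equals $\alpha_j$ or $0$. We always have $r^n_j\le d$. If $ny_j\ge2d$, then counting the samples in which $j$ is a shortest queue gives
$$r^n_j\ge\binom{ny_j-1}{d-1}\Big/\binom{n-1}{d-1}\ge(y_j/2)^{d-1}.$$
Young's inequality therefore gives, for some constant $c$,
$$\ell(\tilde\alpha_j|\lambda_nr_j^n)\le c\big(1+\ell(\alpha_j)+y_j^{-1/2}\big).$$

The server with the $i$-th highest level has $y_j\ge i/n$, so $n^{-1}\sum_jy_j^{-3/4}\le4$. Thus $\ell(\tilde\alpha_j|\lambda_nr^n_j)$ is uniformly integrable when $j$ and $t$ are chosen uniformly. Its difference from $\ell(\alpha_j|\lambda r(t,V_j^t))$ tends to zero in probability. Lemma 3.1(b) now gives $\limsup_n h_n\le\int\ell(\alpha|\lambda r)\,dM$. The marks contribute at most $(1+o(1))nH(Q_\xi|\mu)$. ∎

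### 5.2. Growing Choices: Approximation by Conditioning

Let $d=\infty$ and $I_\infty(Q)<\infty$. The function $m$ is bounded by $m^*=\lfloor E_Q|w|\rfloor$.

Choose a countable dense set $\mathcal D\subset[0,T]$ containing $0$, $T$ and the fixed times of $Q$. For every $k$, let it also contain a dense subset of $\{m\ge k\}$, and the countably many points of $\{m\ge k\}$ that are isolated on one side.

**Lemma 5.1.** *For $Q$-a.e. $w$, there is no arrival in $\mathcal D$, and $q_t\ge m(t)$ for all $t$. Moreover, every event time $s\in[0,T]\setminus\mathcal D$ satisfies $q_{s-}\ge m(s)$ and is of one of two types:*

*(F) there is no departure, and there is one arrival, which finds $m(s)$ jobs;*

*(R) there are $e\ge1$ departures and $(m(s)+e-q_{s-})^+$ arrivals, all forced.*

*Proof.* The first claim follows from Definition 2.1(ii). Almost surely $q_t\ge m(t)$ for all $t\in\mathcal D$. A point $t\notin\mathcal D$ is approached from both sides by points of $\mathcal D\cap\{m\ge m(t)\}$. Hence $q_{t-}\wedge q_t\ge m(t)$.

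Every arrival at $s$ finds at most $m(s)$ jobs. If there is no departure at $s$, this gives (F). Otherwise the arrivals at $s$ are forced, by Remark 2.1, so each finds fewer than $m(s)$ jobs. Since $q_s\ge m(s)$, this gives (R). ∎

Consider a finite partition $0=t_0<t_1<\cdots$ of $[0,T]$ with points in $\mathcal D$. Its *windows* are $J_l=(t_{l-1},t_l)$. Put $m_l=\max_{J_l}m$. Say that $w$ *fits* the partition if:

- $w$ has no arrival at a partition point, and $q\ge m_l$ on each $J_l$;
- each $J_l$ contains at most one event time $s$ of $w$, and then $s\notin\mathcal D$, $m(s)=m_l$, and $s$ is of type (F) or (R).

At a point $s\notin\mathcal D$ the function $p_{m(s)}$ is continuous, so $m\le m(s)$ near $s$. Let the partitions increase to $\mathcal D$. By Lemma 5.1, a.e. $w$ then fits all but finitely many of them.

Fix $\varepsilon\in(0,1/2)$. Let $E_k$ be the event that the $k-m^*$ smallest initial sizes sum to more than $T$. On $E_k$ the queue length exceeds $m^*$ throughout $[0,T]$. Choose $K\ge m^*+1/\varepsilon$ such that $\mu_k(E_k)\ge1-\varepsilon$ for $k>K$.

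Next choose a partition, a number $Z^*$, and a compact set $B$ of fitting histories on which $k_0\le K$ and $Z_{m^*}\le Z^*$. Make these choices so that $Q(B\,|\,k_0=k)\ge1-\varepsilon$ whenever $k\le K$ and $\pi_k>0$. Put
$$g=\frac{1_B}{Q(B\,|\,k_0)}\quad(g=0\text{ off }B),\qquad Q_\varepsilon=gQ+\sum_{k>K}\pi_k\,\mu_k(\cdot\,|\,E_k).$$
The histories in the last sum have no arrivals. We have $g\le(1-\varepsilon)^{-1}$, and $g\to1$ in $Q$-probability as $\varepsilon\to0$. Hence $Q_\varepsilon\to Q$ in $\mathcal P_1$.

Define $C^f_\varepsilon$, $M_\varepsilon$ and $\varphi_\varepsilon$ from $gQ$ as in Section 2.2, keeping the notion of free arrival given by $Q$. Let $b_\varepsilon$ be the time density of $C^f_\varepsilon$. For $t\in J_l$ let $p_\varepsilon(t)=Q_\varepsilon(q_t=m_l)$.

**Lemma 5.2.** *The measure $C^f_\varepsilon$ has a density $\alpha_\varepsilon$ with respect to $M_\varepsilon$. The quantity*
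$$\mathcal J_\varepsilon=H\big((Q_\varepsilon)_\xi|\mu\big)+\int_0^T\ell(\varphi_\varepsilon|\lambda)\,dt+\int\log\frac{\alpha_\varepsilon p_\varepsilon}{b_\varepsilon}\,dC^f_\varepsilon$$
*is finite, and $\limsup_{\varepsilon\to0}\mathcal J_\varepsilon\le I_\infty(Q)$.*

*Proof.* The servers with $k_0>K$ contribute at most $-\log(1-\varepsilon)$ to the first term. Also $\varphi_\varepsilon\le2\varphi$ and $\varphi_\varepsilon\to\varphi$ in $L^1$. So the first two terms converge to those of (2.1), by dominated convergence.

Write $C^f_\varepsilon=uC^f$ and $M_\varepsilon=vM$. Both $u$ and $v$ are at most $2$ and tend to $1$ in $C^f$-measure. For bounded measurable $f$, let
$$Y=\sum_{i\text{ free}}f(a_i,w^{a_i})-\int_0^T\big((e^f-1)\alpha\big)(t,w^t)\,dt.$$
By Remark 2.1, $e^Y$ is the terminal value of an exponential supermartingale, so $E_Qe^Y\le1$. Young's inequality gives
$$\int\big(fu-(e^f-1)v\big)\,dC^f=E_Q[gY]\le E_Q\ell(g).$$
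Taking the supremum over $f$, we obtain
$$\int\ell(u|v)\,dC^f\le E_Q\ell(g)\to0.$$
Thus $\alpha_\varepsilon=\alpha u/v$ is the required density, and $\int u\log(u/v)\,dC^f\to0$.

Write $b=b_{m(t)}$ and $p=p_{m(t)}$. The last term of (2.1) equals $\int\log(\alpha p/b)\,dC^f$, and this integral converges absolutely. For a.e. $t\in J_l$ with $b_\varepsilon(t)>0$ we have $m(t)=m_l$, and hence $p_\varepsilon\le p/(1-\varepsilon)$. So the last term of $\mathcal J_\varepsilon$ is at most
$$\int u\log\frac{\alpha p}b\,dC^f+\int u\log\frac uv\,dC^f-\int_0^Tb_\varepsilon\log\frac{b_\varepsilon}b\,dt-\log(1-\varepsilon)\int_0^Tb_\varepsilon\,dt.$$
The first of these terms converges to the last term of (2.1). The other three tend to zero, since $b_\varepsilon\le2b$ and $b_\varepsilon\to b$ in $L^1$. ∎

By a diagonal argument, it remains to construct, for fixed $\varepsilon$, controlled laws with $L^n\to Q_\varepsilon$ and entropy at most $n\mathcal J_\varepsilon+o(n)$.

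We need one uniform continuity property. Set $a_i=\infty$ for $i>N$. Say that $W$ is *$\delta$-close to $V$ up to $t$* if they have the same mark and $|a_i(W)\wedge t-a_i(V)\wedge t|\le\delta$ for all $i$.

**Lemma 5.3.** *There is a nondecreasing function $\omega$, with $\omega(\delta)\ge\delta$ and $\omega(0+)=0$, for which the following holds. Let $V\in B$. Let $W$ have at most $Z^*$ arrivals and be $\delta$-close to $V$ up to $t$. Then each job with $D_i(V)\le t$ satisfies $|D_i(W)-D_i(V)|\le\omega(\delta)$, and every other job of $W$ leaves after $t-\omega(\delta)$.*

*Proof.* Suppose that $(V_n,W_n,t_n)$ violate the conclusion by a fixed amount while $\delta_n\to0$. By compactness we may assume that they converge to $(V,W,t)$ and that the offending job $i$ is fixed. Then $V^t=W^t$. By Assumption 2.1(b), $V$ and $W$ have the same departures in $[0,t]$.

If $D_i(V_n)\le t_n$ infinitely often, then $D_i(W)=D_i(V)$, which contradicts continuity. Otherwise $D_i(W)<t$. Then $D_i(V)<t$, and so $D_i(V_n)<t_n$ for large $n$, again a contradiction. ∎

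### 5.3. The Controlled System

Give the servers independent scripts $V_j$ according to their initial length $k$.

- *Active* servers have $k\le K$ and $\pi_k>0$. Their script has law $Q(\cdot\,|\,B,\,k_0=k)$.
- *Inert* servers have $k>K$. They get a mark of law $\mu_k(\cdot\,|\,E_k)$ and no scripted arrivals.
- The remaining $o(n)$ servers get a mark of law $\mu_k$ and no scripted arrivals.

The empirical measure of the scripts converges to $Q_\varepsilon$. Each server uses the mark of its script.

List all the *free* scripted arrivals in order of time, as entries $(\tau_i,j_i)$, where $j_i$ is the server. Independently of the scripts, generate *candidate* jobs as a Poisson process of rate $n\varphi_\varepsilon(t)$. For a candidate at time $t\in J_l$, select a server by the JSQ($d_n$) rule, and proceed as follows.

1. If the selected server has level less than $m_l$, deliver the job to it.
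2. If it has level $m_l$, and the first unprocessed entry $(\tau_i,j_i)$ has $\tau_i<t$, *process* that entry. This means that the job is delivered to $j_i$ if $j_i$ has level $m_l$, and is discarded otherwise.
3. In all other cases discard the job, and call it *wasted*.

Every delivered job finds at most $m^*$ jobs. So inert servers receive none. By (3.2), active servers receive at most $Z^*$ jobs each, and the remaining servers receive $o(n)$ in total.

**Lemma 5.4.** *Only $o(n)$ candidates are discarded. There are $\delta_n\to0$ such that all but $o(n)$ active servers receive exactly their scripted jobs, each within $\delta_n$ of its scripted time, with each free arrival delivered through its own entry. Consequently $L^n\to Q_\varepsilon$ in probability.*

*Proof.* We use induction on the windows. Call an active server *good* if it has the stated property on the windows before $J_l$, with $0<\delta_n\to0$. Assume that all but $o(n)$ active servers are good.

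By compactness of $B$, there is $\eta>0$ such that scripted arrivals, and hence candidates, stay at distance at least $2\eta$ from the partition points. Fix $\gamma>0$ with $\omega(\gamma)<\eta$. Put $\sigma_n=\omega(\omega(\delta_n))$, and take $n$ so large that $\sigma_n<\gamma/2$.

*Step 1: a single server.* Consider a good server with script $V$. If $V$ has arrivals in $J_l$, let $s$ be their common time. Call the server *late* from time $s+\gamma$ on if it has not received that number of jobs in $J_l$ by then.

Let $W$ be its actual history up to the present. By Assumption 2.1(b), its departures so far are those of $W$. We establish four facts.

(a) *It receives no job in $J_l$ before $s-\omega(\delta_n)$.* Until its first job in $J_l$, the history $W$ is $\delta_n$-close to $V$ up to $s$. By Lemma 5.3, its level before $s-\omega(\delta_n)$ is at least $q_{s-}(V)\ge m_l$. It also has no entry due.

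(b) *If $s$ is of type (F), its level equals $m_l$ from time $t_{l-1}+\eta$ until it receives a job or becomes late.* At such a time $t$, append to $W$ an arrival at $t\vee s$. The result is $\gamma$-close to $V$ up to $t_l$, and $V$ has no departure in $J_l$. By Lemma 5.3, the jobs that have left by time $t$ are exactly those that leave $V$ by $t_{l-1}$. In particular, during this period the server can receive a job only through its own entry.

(c) *If $s$ is of type (R), its level is less than $m_l$ from time $s+\sigma_n$ until it has received all its scripted jobs of $J_l$.* By (a), $W$ is $\omega(\delta_n)$-close to $V$ up to $s$. So every job with $D_i(V)\le s$ has left by $s+\sigma_n$. The claim follows because $q_s(V)=m_l$.

(d) *Unless it is late, it receives no more than its scripted number of jobs in $J_l$, which may be zero.* Once it has received that number, $W$ is $\gamma$-close to $V$ up to $t_l$. Its level is then at least $q_{t_l-}(V)\ge m_l$ until time $t_l-\eta$, and it has no entry due.

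*Step 2: the backlog.* Call a server *on track* if it is good and not yet late. For $t\in J_l$ define:

- $Y(t)$, the number of late servers;
- $U(t)$, the number of candidates wasted in $(t_{l-1},t]$;
- $R(t)$, the number of jobs scripted in $(t_{l-1},t-\sigma_n]$ for servers on track and not yet received.

The numbers of candidates and of scripted arrivals in $(t_{l-1},t]$ both equal $n\int_{t_{l-1}}^t\varphi_\varepsilon+o(n)$, uniformly in $t$. A candidate that is not wasted is delivered, or else it processes an entry of a server not on track, by (b). Servers not on track account for $O(Y(t))+o(n)$ jobs, entries and scripted arrivals. Using (a) and (d) for the servers on track, we obtain, uniformly in $t$,
$$|U(t)-R(t)|\le cY(t)+o(n),\tag{5.1}$$
where $c$ depends only on $Z^*$.

Fix $\theta>0$. If $R(t-)\ge\theta n$, then at least $\theta n/Z^*$ servers are waiting for jobs counted in $R$. By (b) and (c), a candidate whose sample contains one of them is not wasted. So the conditional probability of waste is at most $(1-\theta/Z^*)^{d_n}\to0$. Only $o(n)$ candidates are therefore wasted at such times.

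Apply (5.1) at the last time before $t$ at which $R<\theta n$, and then again at $t$. This gives
$$R(t)\le\theta n+2cY(t)+o(n).$$
Each late server has contributed to $R$ for a time at least $\gamma/2$. Hence
$$Y(t)\le\frac2\gamma\int_{t_{l-1}}^tR(s)\,ds.$$
Since $\theta$ is arbitrary, Gronwall's lemma shows that $R$ is $o(n)$, uniformly on $J_l$. The same follows for $Y$ and $U$, and for the number of discarded candidates.

Finally, $\int_{J_l}R\,dt=o(n)$. By Markov's inequality there are $\delta_n'\to0$ such that all but $o(n)$ good servers receive their jobs by $s+\delta'_n$. Together with (a), (b) and (d), this completes the induction. ∎

### 5.4. The Cost of the Control

The relative entropy of the marks is $nH((Q_\varepsilon)_\xi|\mu)+o(n)$. It remains to bound $h_n$.

We first check an integrability property. A script with a free arrival in $(t,t_l)$ has length $m_l$ at time $t\in J_l$. So $p_\varepsilon(t)\ge\int_t^{t_l}b_\varepsilon$, and therefore
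$$\int_{J_l}b_\varepsilon\log(1/p_\varepsilon)\,dt\le\int_0^1\log(1/y)\,dy=1.$$
Since $b_\varepsilon\le\varphi_\varepsilon$ and $\mathcal J_\varepsilon<\infty$, each of $\log p_\varepsilon$, $\log b_\varepsilon$ and $\log\alpha_\varepsilon$ is $C^f_\varepsilon$-integrable.

Put $\alpha_j(t)=\alpha_\varepsilon(t,V_j^t)$ for active servers and $\alpha_j=0$ otherwise. These are the intensities of the free scripted arrivals. Let $b^n=n^{-1}\sum_j\alpha_j$. For a multivariate point process, the type of a point, given its time and the strict past, has probabilities proportional to the intensities [6, Chapter II]. So, given $\tau_i$ and the scripts strictly before $\tau_i$,
$$j_i=j\quad\text{with probability}\quad\frac{\alpha_j(\tau_i)}{nb^n(\tau_i)}.\tag{5.2}$$

Use the filtration that reveals at time $t$:

- the marks, and the candidates and their selections up to $t$;
- the time $\tau_i$ of the first unprocessed entry, and the scripts strictly before $\tau_i$.

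If no entry remains, set $\tau_i=\infty$. The construction does not consult $j_i$ before entry $i$ is processed. So (5.2) is still the conditional law of $j_i$ in this filtration.

Write $p^n=X^n_{m_l}-X^n_{m_l+1}$ on $J_l$. The actual arrivals to server $j$ then have intensity
$$\tilde\alpha_j=\varphi_\varepsilon r^n_j\Big(1_{\{\kappa_j<m_l\}}+1_{\{\kappa_j=m_l,\ \tau_i<t\}}\frac{\alpha_j(\tau_i)\,p^n}{b^n(\tau_i)}\Big).$$
Let $\rho_i=\alpha_{j_i}(\tau_i)/b^n(\tau_i)$. Let $\tau'_i$ be the delivery time of entry $i$, when it is delivered. Lemma 3.1(b) gives
$$h_n\le\lambda_nT+\frac1nE\sum_{\text{deliveries at }t}\Big(\log\frac{\varphi_\varepsilon(t)}{\lambda_n}-1\Big)+\frac1nE\sum_{i\text{ delivered}}\log\rho_i+\frac1nE\sum_{i\text{ delivered}}\log p^n(\tau_i').\tag{5.3}$$

Only $o(n)$ candidates are discarded, and $\varphi_\varepsilon\log\varphi_\varepsilon$ is integrable. So the first two terms together converge to $\int_0^T\ell(\varphi_\varepsilon|\lambda)\,dt$.

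For the third term, first sum over all entries. We have $Eb^n=(1+o(1))b_\varepsilon$ uniformly in $t$. By Jensen's inequality,
$$\frac1nE\sum_i\log\rho_i=E\int_0^T\Big(\frac1n\sum_j\alpha_j\log\alpha_j-b^n\log b^n\Big)dt\le\int\log\frac{\alpha_\varepsilon}{b_\varepsilon}\,dC^f_\varepsilon+o(1).$$
Removing the $o(n)$ undelivered entries adds at most $o(1)$. Indeed, $-\log\rho_i\le\log z+1/(z\rho_i)$ for all $z\ge1$, and $E\sum_i1/\rho_i\le nE\int_0^Tb^n\,dt=O(n)$.

For the fourth term, Lemma 5.4 gives $|\tau'_i-\tau_i|\le\delta_n$ for all but $o(n)$ entries. The measure $gQ$ has no fixed time in a window. So $p_\varepsilon$ is continuous on each window, and $p^n\to p_\varepsilon$ in probability, uniformly on its compact subsets. Bound $\log p^n$ above by $\log(p^n\vee z^{-1})$, and let $n\to\infty$ and then $z\to\infty$. The upper limit of the fourth term is thus at most $\int\log p_\varepsilon\,dC^f_\varepsilon$.

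Altogether, $\limsup_nn^{-1}H(\tilde P^n|P^n)\le\mathcal J_\varepsilon$. This proves Proposition 5.1. ∎

## 6. Compact Sub-level Sets

Let $I_d(Q_i)\le c$ for all $i$. By Proposition 5.1 there are $n_i\uparrow\infty$ and controlled laws of entropy at most $n_i(c+1/i)$, under which $L^{n_i}$ is within $1/i$ of $Q_i$ with probability at least $1-1/i$.

By Lemma 3.2, the variables $L^{n_i}$ are tight. So for large $i$, the law $Q_i$ lies within $1/i$ of a fixed compact set, and a subsequence converges to some $Q$. Along it, $L^{n_i}\to Q$ in probability. Lemma 3.3 gives $I_d(Q)\le c$. This completes the proof of Theorem 2.1. ∎

## 7. The Occupancy Process and the Fluid Limit

### 7.1. Proof of Corollary 2.1

The contraction principle applies to measurable maps that are continuous at every point of finite rate [9, Theorem 4.2.1 and the remarks after it]. The map in (a) is continuous on all of $\mathcal P_1$.

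For (b), suppose first that $Q$ has no fixed time. If $Q_n\to Q$ and $t_n\to t$, then $x_k^{Q_n}(t_n)\to x^Q_k(t)$ for each $k$. The tails in $k$ are uniformly small because $q_t\le|w|$. Hence $x^{Q_n}\to x^Q$ uniformly in $\ell_1$.

It remains to show that a law $Q$ of finite rate has no fixed time. Arrival times are nonatomic by Definition 2.1(ii). Under FIFO, a departure time in $[0,T]$ has one of two forms.

- It equals $s_1+\dots+s_i$, with $k_0\ge1$. This is nonatomic because $Q_\xi\ll\mu$.
- It equals $a_i$ plus a sum of sizes, where $a_i$ is not a departure time. Such an arrival is free (by Lemma 5.1 if $d=\infty$). On the event that arrival $i$ is free, the law of $(a_i,\xi)$ is absolutely continuous with respect to $dt\otimes Q_\xi$, by (iii). So this form is nonatomic too. ∎

### 7.2. Proof of Theorem 2.2

A zero exists by Theorem 2.1. The final assertion follows from uniqueness, the upper bound, and the continuity just proved.

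Let $Q$ be a zero. Then $Q_\xi=\mu$, $\varphi=\lambda$ and $\alpha=\bar\alpha$. By Lemma 5.1, $Q$ is the law of a single queue that obeys two rules. It receives jobs at the deterministic rate $b_{m(t)}/p_{m(t)}$ while its length is $m(t)$. It receives a job at once when a departure leaves fewer than $m(t)$ jobs.

The law of a point process is determined by its compensator [13]. So $m$ and this rate on $[0,t]$ determine the law of $w^t$. The rules involve only queue lengths. Hence the size of a job is independent of all that happens before its service starts.

Let $Q'$ be a second zero, and mark its quantities with primes. Let $t_0$ be the largest time at which $w^{t_0}$ has the same law under both. Suppose that $t_0<T$, and put $k=m(t_0)$. There is $c>0$ such that $p_k,p'_k\ge c$ on $J=[t_0,t_0+h]$ for all small $h$. In particular $m,m'\le k$ on $J$. We show that the two sets of rules agree on $J$, which is a contradiction. Below, $\epsilon_h$ denotes quantities that vanish as $h\to0$.

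If $k=0$, all jobs go to idle servers, at total rate $\lambda$. This determines $p_0$, and hence the rate $\lambda/p_0$. So assume that $k\ge1$.

*Step 1: $m\ge k-1$ on $J$.* We may assume $k\ge2$. A departure in $J$ that leaves at most $k-2$ jobs belongs to a job whose service started in $J$. The expected number of such starts is $\epsilon_h$. By the density bound, these departures have rate at most $\epsilon_h<\lambda$.

While $E_Q(k-1-q_t)^+$ is positive, arrivals decrease it at rate $\lambda$, and only the departures just described increase it. It starts at zero, so it stays zero. The same holds for $Q'$.

Thus for $k\ge2$ the server is never idle in $J$. Its departure counting process $D$ on $J$ is then a function of $w^{t_0}$, the same under both laws.

*Step 2: arrivals at level $k$.* Let $\mathcal E$ be the mean measure on $J$ of the departures that leave fewer than $k$ jobs. Then $y(t)=E_Q(k-q_t)^+$ satisfies
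$$dy=d\mathcal E-\lambda\,dt+b_k\,dt,\qquad y(t_0)=0,\qquad b_k=0\text{ on }\{y>0\}.$$
Put $\gamma=b_k/(1-x_{k+1})$, which is the arrival rate to a queue of length $k$. Let $\delta=\int_J|b_k-b_k'|\,dt$ and $\Delta=\int_J|\gamma-\gamma'|\,dt$.

On $\{y\ne y'\}$ we have $d|y-y'|\le d|\mathcal E-\mathcal E'|-|b_k-b'_k|\,dt$. On $\{y=y'\}$ the measure $d(y-y')$ vanishes, so the same inequality holds there. Integrating gives the first of the following bounds, and the second is immediate:
$$\delta\le\|\mathcal E-\mathcal E'\|_{TV},\qquad\Delta\le\frac\delta c+\frac{\lambda h}{c^2}\sup_J|x_{k+1}-x'_{k+1}|.\tag{7.1}$$
We claim that, for small $h$,
$$\|\mathcal E-\mathcal E'\|_{TV}\le\epsilon_h(\Delta+\delta),\qquad\sup_J|x_{k+1}-x_{k+1}'|\le2(\Delta+\delta).\tag{7.2}$$

Let $k\ge2$. Given $w^{t_0}$, the process $q\vee k$ jumps up from $k$ at rate $\gamma$, and otherwise moves only at the jumps of $D$. Its two versions can be coupled to agree with probability at least $1-\Delta$. A departure counts in $\mathcal E$ exactly when $q\vee k=k$ just before it. Since $ED(J)=\epsilon_h$, (7.2) follows.

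Let $k=1$. Split the path into busy periods, each ending at a departure that leaves no job. Then $\mathcal E$ counts their endings. New busy periods start at rate $\lambda-b_1$, so the two measures of starting times differ by $\delta$. Each new one ends in $J$ with probability at most $G((0,h])$.

Two busy periods with the same start and sizes can be coupled to agree with probability at least $1-\Delta$. The new ones have total mass at most $\lambda h$. Among those in progress at $t_0$, only mass $\epsilon_h$ has any departure in $J$. This gives (7.2) again.

For small $h$, (7.1) and (7.2) force $\delta=\Delta=0$. Hence $y=y'$ and, by Step 1, $m=m'$ on $J$.

*Step 3: arrivals at level $k-1$.* Consider a component interval of $\{y>0\}$. On it, $m=k-1$ and $p_{k-1}=y$. If $k=1$, the rate is $\lambda/y$ under both laws.

Let $k\ge2$, and put $b=b_{k-1}$ and $z_t=Q(q_t=k-1\,|\,w^{t_0})$. Between departures, $\dot z=-bz/y$. At a departure, $z$ is reset to $Q(q_{t-}\le k\,|\,w^{t_0})$, which is the same under $Q'$ by Step 2. Counting the forced arrivals gives
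$$b\,dt=\lambda\,dt-E[z_{t-}\,dD_t].$$
Since $Ez'_t=y(t)$, it follows that
$$d\,E|z_t-z'_t|\le|b-b'|\,dt-E\big[|z_{t-}-z'_{t-}|\,dD_t\big]\le0.$$
Also $E|z-z'|\le2y$, which tends to zero at the left end of the interval. Thus $z=z'$ and $b=b'$. ∎

## 8. Probabilities of Long Queues

We prove Theorem 2.3. Let $\Psi(\theta)=\lambda T(e^\theta-1)+\log Ee^{-\theta\mathcal N(T)}$, and let $\theta\ge0$ solve $\Psi'(\theta)=\varepsilon$. Since $\Psi'(\theta)\le\lambda Te^\theta$, we have $\lambda e^\theta\ge2\bar h$.

Let $A$ be the total arrival process. Let $\mathcal N_j(u)$ count the jobs that server $j$ completes in its first $u$ units of busy time. These processes are independent, and all but $o(n)$ of the $\mathcal N_j$ have the law of $\mathcal N$.

*Lower bound.* The increase in the number of jobs over $[0,T]$ is at least $A(T)-\sum_j\mathcal N_j(T)$. This variable has limiting scaled cumulant generating function $\Psi$, which is finite and smooth. The Gärtner–Ellis theorem [9, Theorem 2.3.6] gives the lower bound.

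*Upper bound.* We use the filtration in which sizes are revealed only as jobs are served. Let $B_j(t)$ be the busy time of server $j$. Let $M_j(t)$ be the martingale $u\mapsto E[e^{-\theta\mathcal N_j(T)}\,|\,\mathcal N_j(v),\,v\le u]$, evaluated at $u=B_j(t)$. Define $\tilde P$ by the density process
$$\mathcal L_t=e^{\theta A(t)-n\lambda_nt(e^\theta-1)}\prod_j\frac{M_j(t)}{M_j(0)}.$$

A delayed renewal count is stochastically at most one plus the ordinary renewal count. So $M_j$ cannot jump upward at a completion. Under $\tilde P$, jobs therefore arrive at rate $n\lambda_ne^\theta$, and each busy server completes jobs at rate at most $\bar h$.

Domination by a Poisson process of rate $\bar h$ gives
$$M_j(t)\ge\exp\big\{-\theta\mathcal N_j(B_j(t))-\bar h(1-e^{-\theta})(T-B_j(t))\big\}.$$
Let $p=1-X^n_1$ be the idle fraction, so that $\sum_j(t-B_j(t))=n\int_0^tp\,ds$. Evaluate $\mathcal L$ at the first time the increase exceeds $n\varepsilon$, and use $\lambda_n(e^\theta-1)\ge\bar h(1-e^{-\theta})$. This bounds the probability in the theorem by
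$$e^{-n(\theta\varepsilon-\Psi(\theta))+o(n)}\ \tilde E\exp\Big(n\bar h\int_0^Tp\,dt\Big).\tag{8.1}$$

Fix $\delta>0$. Choose a smooth $\psi$ with $\psi=0$ on $[0,\delta]$, with $0\le\psi'\le\log2$, and with $\psi'=\log2$ on $[2\delta,1]$. When $p\ge\delta$, a job goes to an idle server with probability at least $1-(1-\delta)^{d_n}$. So under $\tilde P$, the relative drift of $\exp\{n\psi(p)+n\bar h\int_0^tp\,ds\}$, divided by $n$, is at most
$$(e^{\psi'(p)}-1)\big[\bar h(1-p)-\lambda e^\theta e^{-\psi'(p)}\big]+\bar hp+o(1).$$
The bracket is at most $-\bar hp$. Hence the whole expression is at most $2\delta\bar h+o(1)$.

Since $\psi\ge0$, and $\psi(p(0))=0$ for large $n$, the expectation in (8.1) is at most $e^{2\delta\bar hTn+o(n)}$. Letting $\delta\to0$ completes the proof. ∎
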